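\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defs}[lemma]{Definitions}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newtheorem{subsec}[lemma]{}
\numberwithin{equation}{section}

\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}

\title[Linearizable plane Cremona groups]
{Linearizable finite subgroups of the plane Cremona group over an arbitrary field}
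\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E07, 14E05, 14J26, 14G12}
\keywords{Cremona group, linearization, rational surface, Sarkisov link, local-global principle}

\begin{document}

\begin{abstract}
A finite subgroup of the plane Cremona group over a field $k$ is called linearizable if it is conjugate to a subgroup of $\PGL_3(k)$. We determine the linearizable subgroups over an arbitrary field, with no restriction on the characteristic or on the order of the group. Answering a question of Kunyavski\u\i, we show that over every global field there is a birational involution of the plane that is linearizable over all completions but is not linearizable.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p\ge0$, and let $\Cr_2(k)$ denote the group of birational automorphisms of $\PP^2_k$. Let $G$ be a finite group. We write $O_p(G)$ for its largest normal $p$-subgroup, with the convention that $O_0(G)=1$.

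\begin{defs}
A \emph{$G$-surface} is a regular projective $k$-rational surface $X$ with a faithful action of $G$ over $k$. It is \emph{minimal} if every equivariant birational morphism from $X$ to a $G$-surface is an isomorphism. It is \emph{linearizable} if it is equivariantly birational over $k$ to $\PP^2$ with a regular action. A \emph{fixed point} always means a \emph{$k$-rational} point fixed by $G$. We write $\rho^G$ for the rank of $\Pic(X)^G$.
\end{defs}

Every finite subgroup $G\subset\Cr_2(k)$ acts on a minimal $G$-surface, which is linearizable exactly when $G$ is conjugate to a subgroup of $\PGL_3(k)$. The linearization problem asks when this happens.

Over an algebraically closed field of characteristic $0$, the problem was studied by Blanc \cite{Blanc} for abelian groups and by Dolgachev and Iskovskikh \cite{DI}. It was solved by Pinardin, Sarikyan and Yasinsky \cite{PSY}, using the classification of the finite groups that act on each model. Still over such a field, Cheltsov, Tschinkel and Zhang \cite{CTZ} state the answer for quadrics in terms of fixed points.

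Over other fields the answer is different, and we know only of partial results. Cheltsov, Mangolte, Yasinsky and Zimmermann \cite{CMYZ} treated involutions of the real plane. Dolgachev \cite[Appendix A]{Bor} found actions of $\Sym_3$ on real del Pezzo surfaces of degree $6$ that become linearizable only over $\mathbb{C}$. His method, which goes back to Iskovskikh \cite{Isk2}, is to follow rational fixed points along elementary links, and we use it in Section \ref{sec:main}.

We fix some notation for Hirzebruch surfaces. We say that an action of $G$ on $\PP^1$ \emph{lifts} if it comes from a homomorphism $G\to\GL_2(k)$. Suppose that $G$ acts on $\FF_n$, where $n\geq1$, and let $B\simeq\PP^1$ be the base of the ruling. The complement of the negative section is a torsor under a $G$-line bundle $\cL$ of degree $n$ on $B$. The elements of $G$ that act by translations form a subgroup $P\subset H^0(B,\cL)$, which is trivial if $p=0$. We consider the following condition.
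\begin{itemize}
\item[(W)] There are an invariant divisor $D$ on $B$ with $\deg\cL(D)=1$ and a crossed homomorphism $G\to H^0(B,\cL(D))$ that restricts to the identity on $P$.
\end{itemize}
This is easy to test when $P\neq1$. If $\cL_0\subset\cL$ is the subsheaf generated by $P$, then $\cL(D)$ must be $\cL_0$ or $\cL_0(b)$ for a fixed point $b$, and what remains is a system of linear equations.

In this paper we solve the linearization problem over every field, perfect or not, and for every finite group, tame or wild.

\begin{theorem}\label{thm:main}
A minimal $G$-surface $X$ over a field $k$ is linearizable if and only if one of the following holds.
\begin{itemize}
\item[(a)] $X\simeq\PP^2$.
\item[(b)] $X$ is a del Pezzo surface of degree $5$ or $8$ with $\rho^G=1$, and it has a fixed point.
\item[(c)] $X$ is a del Pezzo surface of degree $6$ with $\rho^G=1$, and it has a fixed point $x$ such that the blow-up of $X$ at $x$ again has a fixed point.
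\item[(d)] $X\simeq\FF_n$ with $n\ge2$, and either $P=1$ and the action on $B$ lifts, or $P\ne1$ and {\rm(W)} holds.
\item[(e)] $X\simeq\PP^1\times\PP^1$ with $\rho^G=2$, and either $X$ has a fixed point, or all three of the following hold:
\begin{itemize}
\item[$\bullet$] $O_p(G)=1$;
\item[$\bullet$] the actions on both factors lift;
\item[$\bullet$] one factor has a fixed point, or $G$ is isomorphic to a subgroup of $\PGL_2(k)$.
\end{itemize}
\end{itemize}
\end{theorem}

The proof does not classify the groups that act on these surfaces. We show that the listed surfaces, together with three kinds of non-minimal conic bundles, form a class that is closed under links.

\begin{example}
Let $p>0$, and let $G\simeq(\Z/p)^2$ consist of the maps $(x,y)\mapsto(x,y+a+bx^2)$ with $a,b\in\Z/p$. It acts on $\FF_2$, the group $P=G$ generates $\cL$, and (W) fails. So $G$ is not linearizable, although its action on the base is trivial.
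\end{example}

Kunyavski\u\i\ \cite{Kun} asked whether linearizability over a global field can be tested over its completions. He showed that it cannot in $\Cr_n(k)$ when $n\ge3$ and $p\neq2$. The case $n=2$ was left open, even for groups of order $2$; see \cite[Question 1.2 and Remark 6.1]{Kun}. We settle it.

\begin{theorem}\label{thm:global}
For every global field $k$ there is an involution in $\Cr_2(k)$ that is linearizable over $k_v$ for all places $v$, but is not linearizable over $k$.
\end{theorem}

\begin{question}
Does the local-global principle for linearization in $\Cr_2(k)$ hold for groups of odd order?
\end{question}

The paper is arranged as follows. Section \ref{sec:prel} sets up equivariant links over an arbitrary field, starting from the classification of Bernasconi, Fanelli, Schneider and Zimmermann \cite{BFSZ}. In Section \ref{sec:main} we prove Theorem \ref{thm:main} modulo a statement on Hirzebruch surfaces, which is proved in Section \ref{sec:ruled}. In Section \ref{sec:global} we prove Theorem \ref{thm:global}.

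\section{Preliminary remarks}\label{sec:prel}

Degrees and intersection numbers are taken over the ground field. An \emph{orbit} is a $G$-orbit of closed points, and its degree is the sum of their degrees. Thus an orbit of degree $1$ is a fixed point. To obtain a $G$-surface from a finite subgroup $G\subset\Cr_2(k)$, normalize a projective model of $k(\PP^2)^G$ in $k(\PP^2)$ and take the minimal resolution \cite{Lip}.

\begin{subsec}\label{twist}
\emph{Twisting} (cf.\ \cite{DR}). Fix a $G$-surface $X$ and set $L=k(X)$. For a $G$-surface $Y$, let $\widetilde Y=Y_L/G$, where $G$ acts diagonally. This is a regular projective surface over $L^G$, and its base change to $L$ is $Y_L$. Since $L/k$ is purely transcendental, $\Pic(Y_L)=\Pic(Y)$. Hence $\Pic(\widetilde Y)\otimes\mathbb{Q}=\Pic(Y)^G\otimes\mathbb{Q}$, compatibly with intersection numbers, canonical classes, ampleness and semiampleness. Therefore the contractions of $\widetilde Y$ are exactly the twists of the equivariant contractions of $Y$. The blow-up of an orbit twists to the blow-up of a closed point of the same degree.

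It follows that the minimal model program for regular surfaces (\cite{Tan}, see also \cite[\S\S\,2--3]{BFSZ}) works equivariantly. A minimal $G$-surface is a \emph{$G$-Mori fibre space} $Y\to B$. This means that either $B$ is a point and $Y$ is a del Pezzo surface with $\rho^G=1$, or $B\simeq\PP^1$ and $Y$ is a conic bundle with $\rho^G=2$.

Let $Z\to B$ be an equivariant contraction onto a point or onto $\PP^1$, with $-K_Z$ relatively ample and with relative invariant Picard rank $2$. Then $Z$ has two extremal contractions over $B$. Each of them is either the blow-up of an orbit on a $G$-Mori fibre space over $B$, or a conic bundle. The passage from one of the resulting $G$-Mori fibre spaces to the other is called a \emph{link}. It is an \emph{elementary transformation} if $B\simeq\PP^1$.

Suppose that $X$ is linearizable. The twist of the corresponding plane is a Severi--Brauer surface, and the generic point gives it a rational point. So $\widetilde Y$ is rational over $L^G$ for all $Y$ in the equivariant birational class of $X$. The following result then applies to the twists of all $G$-Mori fibre spaces and links in that class.
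\end{subsec}

\begin{proposition}[{\cite[Theorem C]{BFSZ}; for perfect fields, \cite{Isk1}}]\label{prop:BFSZ}
Over any field, a rational two-dimensional Mori fibre space is one of the following: $\PP^2$; a regular quadric in $\PP^3$ of Picard rank $1$; a del Pezzo surface of degree $5$ or $6$ and Picard rank $1$; a Hirzebruch surface; a conic bundle on a del Pezzo surface of degree $5$ or $6$.

The links between a del Pezzo surface and a conic bundle are the blow-ups of $\PP^2$ at a point of degree $1$ or $4$, and of a quadric at a point of degree $2$. Elementary transformations preserve $K^2$. The only link between two conic bundle structures on one surface is the exchange of the rulings of $\PP^1\times\PP^1$.
\end{proposition}

We need the equivariant factorization into links over a possibly imperfect field. The proof is the Noether--Fano argument of \cite{Cor,Isk1}, and we include it.

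\begin{proposition}\label{prop:chain}
A linearizable $G$-Mori fibre space $Y\to B$ is joined to $\PP^2$ by a chain of links.
\end{proposition}

\begin{proof}
Let $\varphi\colon Y\dashrightarrow\PP^2$ be an equivariant birational map, and let $H$ be the class of its net. Write
\[ H\equiv-\mu K_Y+aF, \]
where $F$ is the fibre over a rational point, and the term $aF$ is absent if $B$ is a point. The number $\mu>0$ equals $H\cdot F/2$ or $-H\cdot K_Y/K_Y^2$, so it has bounded denominator. We use lexicographic induction on $(\mu,H^2)$.

Suppose that the net has multiplicity $m>\mu$ along an orbit of degree $d$. Let $\sigma\colon Z\to Y$ be its blow-up, with exceptional divisor $E$, and set $H_Z=\sigma^*H-mE$. Over $B$ we have
\[ -\mu K_Z\equiv \frac{\mu}{m}H_Z+\Bigl(1-\frac{\mu}{m}\Bigr)\sigma^*H,\qquad H_Z+\mu K_Z\equiv-(m-\mu)E. \]
The classes $H_Z$ and $\sigma^*H$ are nef and span the relative invariant Picard group over $\mathbb{Q}$. So $-K_Z$ is relatively ample, and we obtain a link. The divisor $E$ is positive on the second extremal ray, so $H_Z+\mu K_Z$ is negative on it.

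If $B$ is a point, then $\mu$ decreases. This is clear if the second contraction is a conic bundle, and if it is birational we push forward the second formula. If $B\simeq\PP^1$, then $\mu$ is unchanged. The new orbit has degree $d$ by Proposition \ref{prop:BFSZ}, and it has multiplicity $m'<\mu$. So $H^2$ decreases by $(m^2-m'^2)d>0$.

Suppose that there is no such orbit and that $a<0$. Then $-\mu K_Y\equiv H-aF$ is ample. The second contraction of $Y$ gives a link, and $\mu$ decreases as before, because $H+\mu K_Y\equiv aF$.

In the remaining case, all multiplicities of the net, including the infinitely near ones, are at most $\mu$. On a resolution $T$ of $\varphi$, the class $H_T+\mu K_T$ is then effective. Intersecting it with $H_T$ gives $1-3\mu\ge0$. Since $\mu\le1/3$, the net has no base points and $B$ is a point. Hence $\varphi$ is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{thm:main} modulo the ruled case}\label{sec:main}

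We begin with del Pezzo surfaces. Note that a regular projective rational surface with $K^2=9$ is $\PP^2$. Indeed, it contracts to a Mori fibre space with $K^2\ge9$, and Proposition \ref{prop:BFSZ} applies.

\begin{lemma}\label{lem:point}
Let $X$ be a del Pezzo $G$-surface of degree $e\in\{5,6,8\}$ with $\rho^G=1$, and let $\sigma\colon Z\to X$ be the blow-up of a fixed point. Then $Z$ is a del Pezzo surface, and its second contraction is a birational morphism $Z\to X'$. The surface $X'$ is $\PP^2$ if $e=5$ or $8$, and it has degree $8$ if $e=6$.
\end{lemma}

\begin{proof}
Let $E$ be the exceptional curve, and let $C$ be the reduced union of the $G$-translates of an integral curve other than $E$. Write $C\equiv-a\,\sigma^*K_X-bE$. Then
\[ C^2=a^2e-b^2,\qquad K_Z\cdot C=b-ae,\qquad E\cdot C=b. \]
Since $a^2e$ is a positive integer, $a\ge1$ for $e=5,6$, and $a\ge1/2$ for $e=8$. Thus $ae\ge4$ and $a(e-1)>2$.

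For each component $C_i$ of $C$, the number $E\cdot C_i$ is a multiple of $h^0(\cO_{C_i})$. So $h^0(\cO_C)\le b$ if $b>0$. Suppose that $b\ge ae$. Adjunction gives $C^2+K_Z\cdot C\ge-2b$, whence
\[ ae(ae-3)\le b(b-3)\le ae(a-1). \]
This gives $a(e-1)\le2$, a contradiction. So $-K_Z$ is ample by Nakai's criterion.

The second contraction is not a conic bundle, because $e$ is not a square. So it contracts a curve $C$ as above to an orbit, say of degree $d'$. Here $C^2=K_Z\cdot C=-d'$ and $d'=\sum h^0(\cO_{C_i})$, so $b=md'$ for an integer $m\ge1$. Eliminating $a$, we find
\[ d'\bigl(em^2-(m+1)^2\bigr)=e. \]
For $m\ge2$ the second factor exceeds $e$. Hence $m=1$ and $d'=e/(e-4)$. The degree $e-1+d'$ of $X'$ is $9,8,9$ for $e=5,6,8$.
\end{proof}

\begin{lemma}\label{lem:numbers}
Let $X\leftarrow Z\to X'$ be a link between linearizable del Pezzo surfaces with $\rho^G=1$, of degrees $e\ge e'$, centred at orbits of degrees $d$ and $d'$. Then either $(e,d)=(e',d')$, or $(e,d;e',d')$ is one of
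\[ (9,2;8,1),\quad(9,5;5,1),\quad(8,3;6,1),\quad(8,5;5,2). \]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:BFSZ}, the degree $e$ is $9,8,6$ or $5$, and $\Pic(\widetilde X)\simeq\Z$ has a generator of square $\delta(e)=1,2,6,5$ respectively. Computing $K_Z^2$ and the discriminant of $\Pic(\widetilde Z)$ from both sides, we get $e-d=e'-d'$ and $\delta(e)d=\delta(e')d'$. The solutions in positive integers are the stated ones.
\end{proof}

\begin{subsec}
We call a $G$-Mori fibre space \emph{admissible} if it satisfies one of the conditions (a)--(e), or if it is one of the following:
\begin{itemize}
\item the surface $\FF_1$;
\item a conic bundle with $K^2=5$;
\item a conic bundle with $K^2=6$ that has a fixed point.
\end{itemize}
\end{subsec}

\begin{proposition}\label{prop:adm}
Every linearizable $G$-Mori fibre space is admissible.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:chain}, it suffices to show that a link from a linearizable admissible $X$ ends at an admissible $X'$.

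Consider a link $X\leftarrow Z\to X'$ centred at orbits of degrees $d$ and $d'$. A fixed point of $Z$ maps to a fixed point of $X'$. If $d\ge2$, then the fixed points of $X$ lie outside the centre, so they lift to $Z$. If also $d'\ge2$, then their images lie outside the second centre, so the link is an isomorphism near them. If $d'=1$, then $X'$ has a fixed point in any case.

\emph{Links between del Pezzo surfaces.} Let $e$ and $e'$ be the degrees of $X$ and $X'$. We may assume that $e'\ne9$. If $e=9$, then $d'=1$ and $e'\in\{5,8\}$ by Lemma \ref{lem:numbers}, so (b) holds. Let $e\neq9$, so that $X$ satisfies (b) or (c).

If $d=1$, then $e=6$ and $e'=8$ by Lemma \ref{lem:point}. The surface $Z$ has a fixed point by (c), whether or not the centre is the point $x$. So $X'$ satisfies (b).

If $d\ge2$, then $Z$ and $X'$ have fixed points, which suffices unless $e'=6$. In that case Lemma \ref{lem:numbers} leaves two possibilities. Either $d'=1$, and (c) holds because $Z$ has a fixed point. Or $e=6$ and $d'=d$, and (c) holds because the link is an isomorphism near $x$.

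\emph{Links between a del Pezzo surface and a conic bundle.} By Proposition \ref{prop:BFSZ} there are three. Two of them join $\PP^2$ to $\FF_1$ or to a conic bundle with $K^2=5$, and both ends are admissible. The third is the blow-up of an orbit of degree $2$ on a surface of degree $8$. One end has a fixed point if and only if the other does.

\emph{Elementary transformations.} These preserve $K^2$, so $d=d'$. There is nothing to prove for $K^2=5$. For $K^2=6$, the surface $X'$ has a fixed point by the remarks above. For $K^2=8$, the surface $X'_L$ is a Hirzebruch surface. So the conic bundle $X'$ is smooth, and it has a line bundle of fibre degree $1$ because $\Pic(X'_L)=\Pic(X')$. Thus $X'$ is a Hirzebruch surface, and it is admissible by Theorem \ref{thm:ruled}(ii) below.

\emph{The exchange of rulings.} Condition (e) is symmetric in the two factors.
\end{proof}

\begin{subsec}
\emph{Proof of Theorem \ref{thm:main} modulo Theorem \ref{thm:ruled}.}
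Let $X$ be minimal and linearizable. It is admissible by Proposition \ref{prop:adm}. The surface $\FF_1$ is not minimal. Nor is a linearizable conic bundle with $K^2=5$ or $6$: by Proposition \ref{prop:BFSZ} it is a del Pezzo surface whose second contraction is birational. So one of (a)--(e) holds.

Conversely, a surface as in (b) is linearizable by Lemma \ref{lem:point}. The same lemma takes a surface as in (c) to a surface as in (b). Cases (d) and (e) are Theorem \ref{thm:ruled}(i). \qed
\end{subsec}

\section{The surfaces $\FF_n$}\label{sec:ruled}

In this section $X$ is a Hirzebruch $G$-surface, and $\pi\colon X\to B\simeq\PP^1$ is a ruling preserved by $G$.

\begin{theorem}\label{thm:ruled}
Assume that $X$ is admissible. Then:
\begin{itemize}
\item[(i)] $X$ is linearizable;
\item[(ii)] every Hirzebruch $G$-surface $X'$ that is equivariantly birational to $X$ over $B$ is admissible.
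\end{itemize}
\end{theorem}

The proof follows two lemmas.

\begin{subsec}
We say that a $G$-surface satisfies (L) if every invariant class in its Picard group admits a $G$-linearization. This is the vanishing of the Amitsur group of \cite{BCDP}. It is unaffected by blowing up an orbit, so it is an equivariant birational invariant.

For $\FF_n$ with $n\ge1$, condition (L) says that the action on $B$ lifts. For $\FF_0$ it says that the actions on both factors lift. It always holds for $\FF_1$. Indeed, if $S$ is the exceptional curve and $F$ a fibre, then the linearized classes $S$, $K_X=-2S-3F$ and $\pi^*K_B=-2F$ generate the Picard group.

We call $\pi$ \emph{linear} if $X$ is equivariantly birational over $B$ to $\FF_1$ with a regular action. Then $X$ is linearizable and satisfies (L). If $X=\FF_0$ has a fixed point, then an elementary transformation at that point shows that both rulings are linear.
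\end{subsec}

\begin{subsec}
Let $N$ be the kernel of the action of $G$ on $B$. For any invariant section $S$ of $\pi$, the complement $X\smallsetminus S$ is a torsor under a $G$-line bundle $\cL$. We define $P$ and (W) for $S$ as in the Introduction.

The group $N$ acts on the fibres of $\cL$ by a character $\chi\colon N\to k^\times$ with kernel $P$. Hence $P=O_p(N)\subset O_p(G)$, and $N/P$ is cyclic of order invertible in $k$. If $P\ne1$, then $S$ is the only invariant section, because a nontrivial translation fixes no other section.
\end{subsec}

\begin{lemma}\label{lem:linear}
The ruling $\pi$ is linear if and only if it has an invariant section satisfying {\rm(W)}. If it has an invariant section with $P=1$, then it is linear if and only if {\rm(L)} holds. In particular, for $n\ge1$ the surface $\FF_n$ is admissible if and only if its ruling is linear.
\end{lemma}

\begin{proof}
Let $S$ be an invariant section, and let $\Lambda$ be the generic fibre of $\cL$. Choose a rational section $s_0$ of $X\smallsetminus S$ as origin. The action on the generic fibre becomes $s\mapsto g(s)+c_g$, where $c\colon G\to\Lambda$ is a crossed homomorphism that is the identity on $P$. Changing $s_0$ changes $c$ by an arbitrary coboundary.

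The group $N/P$ has order invertible in $k$, and $G/N$ acts faithfully on $k(B)$. By inflation-restriction and Hilbert's Theorem 90, $H^1(G/P,\Lambda)=0$. So any two crossed homomorphisms $G\to\Lambda$ that agree on $P$ are cohomologous.

If (W) holds, we may therefore assume that $c$ takes values in $H^0(B,\cL(D))$. Then the action is regular on the total space of $\cL(D)\simeq\cO(1)$, and on its projective completion $\FF_1$. Conversely, let $\pi$ be linear, and let $S$ correspond to the exceptional curve of $\FF_1$. The complement of that curve is a torsor under a $G$-line bundle of degree $1$ with generic fibre $\Lambda$. This line bundle is $\cL(D)$ for an invariant divisor $D$. Taking for $s_0$ a global section of the torsor gives (W).

Now let $P=1$ and assume (L). Linearize $\cO_B(1)$. The character $\chi$ is faithful, so $N$ acts on the fibres of $\cO_B(1)$ by a power $\chi^w$. Then $N$ acts trivially on $\cO_B(1)\otimes\cL^{-w}$ and on $\omega_B$. By Hilbert's Theorem 90 both have nonzero invariant rational sections. Their divisors are invariant, of degrees $1-w\deg\cL$ and $-2$. Some integral combination $D$ of them has degree $1-\deg\cL$, as one sees by considering the parity of $\deg\cL$. So (W) holds with the zero crossed homomorphism.
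\end{proof}

\begin{lemma}\label{lem:product}
If $X=B\times B'$ and the projection $\pi$ to $B$ is linear, then $X$ satisfies {\rm(e)}.
\end{lemma}

\begin{proof}
By (L) we have $B=\PP(V)$ and $B'=\PP(V')$ for representations $V,V'$ of $G$. An invariant section of $\pi$ exists, and it is the graph of an equivariant map $B\to B'$. If $N\ne1$, this map has values in the finite fixed locus of $N$ on $B'$. It is then constant, and $B'$ has a fixed point. If $N=1$, then $G$ embeds in $\PGL_2(k)$. This proves (e) when $O_p(G)=1$.

Let $O_p(G)\ne1$. We show that $X$ has a fixed point. Suppose first that $O_p(G)$ acts trivially on $B$. Then $P=O_p(G)\ne1$ and the invariant section is constant. So $\deg\cL=0$, and the nonzero elements of $P$ vanish nowhere. The divisor $D$ in (W) is therefore effective of degree $1$, that is, a fixed point of $B$.

Suppose next that $O_p(G)$ acts nontrivially on $B$. Its invariants in $V$ form a line, so $B$ has a fixed point, and we are done if $N\neq1$. If $N=1$, then $V$ is a faithful triangular representation, and its diagonal entries embed $G/O_p(G)$ in $k^\times\times k^\times$. Every representation of this quotient over $k$ is then diagonalizable. Applying this to the nonzero space of $O_p(G)$-invariants in $V'$, we get a fixed point of $B'$.
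\end{proof}

\begin{subsec}
\emph{Proof of Theorem \ref{thm:ruled}}(i).
By Lemma \ref{lem:linear} we may assume that $X=\PP(V)\times\PP(V')$ has no fixed point, so that $O_p(G)=1$ and (L) holds. By the same lemma, it suffices to find an equivariantly birational product on which some ruling has an invariant section.

Such a section exists on $X$ if a factor has a fixed point. It also exists if $G$ acts faithfully on a factor, by Hilbert's Theorem 90. So we assume that $V$ and $V'$ are irreducible over $k$ and that both kernels are nontrivial. By (e), the group $G$ embeds in $\PGL_2(k)$.

We use Dickson's classification (see \cite{Fab}). A finite subgroup of $\PGL_2(k)$ with $O_p=1$ is cyclic, dihedral, or one of $\Alt_4$, $\Sym_4$, $\Alt_5$, $\operatorname{PSL}_2(q)$, $\PGL_2(q)$ with $q\ge4$. In the last five cases there is only one minimal normal subgroup. Our two kernels intersect trivially, so $G$ is cyclic or dihedral.

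Let $r$ generate the group of rotations, and let $m$ be its order, which is invertible in $k$. If $m$ were even, the central involution $r^{m/2}$ would be scalar on $V$ and $V'$, and so would act trivially on $X$. Thus $m\ge3$ is odd. The invariant $\operatorname{tr}^2/\det$ of $r\in\PGL_2(k)$ shows that $\lambda=\zeta+\zeta^{-1}$ lies in $k$ for a primitive $m$-th root of unity $\zeta$.

Consider the \'etale algebra $A=k[\tau]/(\tau^2-\lambda\tau+1)$. For $a\in\Z$, let $V_a$ be the space $A$ on which $r$ acts as multiplication by $\tau^a$, and a chosen reflection, if there is one, acts by $\tau\mapsto\tau^{-1}$. Every irreducible two-dimensional representation of $G$ over $k$ is isomorphic to some $V_a$. For cyclic $G$ this follows from the factorization
\[ T^m-1=(T-1)\prod_{a=1}^{(m-1)/2}\bigl(T^2-(\zeta^a+\zeta^{-a})T+1\bigr) \]
in $k[T]$. For dihedral $G$, the element $r$ has an eigenvalue $\zeta^a\neq1$. The representation is then isomorphic to $V_a$ over $\bar k$, hence over $k$.

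So $X=\PP(V_a)\times\PP(V_b)$. The line $\PP(A)$ contains the torus $\mathbb{S}=R_{A/k}\mathbb{G}_m/\mathbb{G}_m$. On $\mathbb{S}\times\mathbb{S}$, the element $r$ acts as translation by $(\tau^a,\tau^b)$, and the reflection acts by inversion. Choose an element of $\GL_2(\Z)$ that takes $(a,b)$ to a vector $(c,0)$. It defines an equivariant birational map from $X$ to $\PP(V_c)\times\PP(V_0)$. The factor $\PP(V_0)$ has the fixed point $1$, which gives the required section. \qed
\end{subsec}

\begin{subsec}
\emph{Proof of Theorem \ref{thm:ruled}}(ii).
If $\pi$ is linear, then so is the ruling of $X'$, and we apply Lemma \ref{lem:linear} or Lemma \ref{lem:product}.

Otherwise $X=B\times B'$ has no fixed point, so $O_p(G)=1$ and (L) holds. Then $X'$ also satisfies (L), and it is admissible by Lemma \ref{lem:linear} unless $X'\simeq\FF_0$. The factor $B'$ has no fixed point, since otherwise $\pi$ would be linear by Lemma \ref{lem:linear}. By (e), either $B$ has a fixed point or $G$ embeds in $\PGL_2(k)$. As $B$ is also a factor of $X'\simeq\FF_0$, condition (e) holds for $X'$.

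This proves Theorem \ref{thm:ruled}, and with it Proposition \ref{prop:adm} and Theorem \ref{thm:main}. \qed
\end{subsec}

\section{An involution over a global field}\label{sec:global}

In this section $k$ is a global field, and we prove Theorem \ref{thm:global}. The quotient by our involution is a Ch\^atelet surface of the kind used in \cite{BCSS}. We start with a standard fact from class field theory.

\begin{lemma}\label{lem:S3}
There is a Galois extension $k_6/k$ with group $\Sym_3$ all of whose decomposition groups are proper subgroups.
\end{lemma}

\begin{proof}
Choose a separable quadratic extension $k_2/k$. Let $\mathfrak m$ be a conjugation-invariant modulus of $k_2$, supported on finite places that are split over $k$. As $\mathfrak m$ grows, the minus part of $(\cO/\mathfrak m)^\times\otimes\Z_3$ needs arbitrarily many generators. To see this, use places split in $k_2(\mu_3)$ if $p\ne3$, and high powers of one pair of split places if $p=3$.

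The kernel of the map from $(\cO/\mathfrak m)^\times$ to the ray class group is the image of the finitely generated group of global units. So for suitable $\mathfrak m$, the ray class group has a quotient $\Z/3$ on which conjugation acts by $-1$. The corresponding field $k_6$ has group $\Sym_3$ over $k$.

A place with decomposition group $\Sym_3$ would be finite and not split in $k_2$, hence unramified in $k_6/k_2$. Its inertia group would be a normal subgroup meeting $\Alt_3$ trivially, hence trivial. The decomposition group would then be cyclic, a contradiction.
\end{proof}

\begin{subsec}
\emph{The involution.} Let $k_2$ be the quadratic subfield of $k_6$, and let $k_3$ be a cubic subfield. A bar denotes the nontrivial automorphism of $k_6/k_3$. Choose $\omega\in k_2\smallsetminus k$ with $\omega+\bar\omega=1$, and choose $\beta\in k_3\smallsetminus k$. Set
\[ \delta=\omega-\bar\omega,\qquad\eta=\omega+\beta\delta,\qquad\theta=\eta\bar\eta=\omega\bar\omega-(\beta+\beta^2)\delta^2. \]
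Then $\eta+\bar\eta=1$ and $\theta\in k_3\smallsetminus k$. It follows that $\eta\ne\bar\eta$ and $k(\eta)=k_6$. The polynomial
\[ f(u)=\Nm_{k_6/k}(u-\eta)=\Nm_{k_3/k}(u^2-u+\theta) \]
is therefore irreducible and separable of degree $6$, and $f(1-u)=f(u)$. With $z$ ranging over $R_{k_2/k}\mathbb{A}^1$, consider the surface and the involution
\[ U\colon\ \Nm_{k_2/k}(z)=f(u),\qquad g(z,u)=(z,1-u). \]
Dividing $z$ by $\Nm_{k_6/k_2}(u-\eta)$ identifies $U$ birationally with the product of a line and the conic $\Nm_{k_2/k}(z)=1$. So $U$ is $k$-rational, and $g$ defines an involution in $\Cr_2(k)$. Set $G=\langle g\rangle$.
\end{subsec}

\begin{proposition}\label{prop:notlin}
The involution $g$ is not linearizable over $k$.
\end{proposition}

\begin{proof}
The equation of $U$ defines a smooth projective conic bundle $X\to\PP^1$, on which $g$ acts regularly. The fibre at infinity is smooth, since $\deg f$ is even. The only singular fibre lies over the point $f=0$ of degree $6$, so $K_X^2=2$.

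The residue field of that point is $k_6$. The fibre consists of two lines, which correspond to the two embeddings of $k_2$ in $k_6$. The involution $g$ acts on the residue field by $\eta\mapsto1-\eta=\bar\eta$, which is nontrivial on $k_2$. So it exchanges the two lines, and $\rho^G=2$. Thus $X$ is a $G$-Mori fibre space that is not admissible, and Proposition \ref{prop:adm} applies.
\end{proof}

\begin{proposition}\label{prop:local}
The involution $g$ is linearizable over $k_v$ for every place $v$.
\end{proposition}

\begin{proof}
If $v$ splits in $k_2$, the equation of $U$ becomes $z_1z_2=f(u)$. In the birational coordinates $(z_1,u)$, the map $g$ is affine linear.

Otherwise $k'=k_2\otimes k_v$ is a field, and the decomposition group has order $2$ by Lemma \ref{lem:S3}. Hence $k_3\otimes k_v=k_v\times k'$. Write $\theta=(\theta_1,\theta_2)$ accordingly, and let $\eta_1\in k'$ be the component of $\eta$ lying over the first factor. Then $\eta_1+\bar\eta_1=1$ and $\eta_1\ne\bar\eta_1$. With $\Nm=\Nm_{k'/k_v}$, we have
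\[ f(u)=\Nm(u-\eta_1)\,\Nm(u^2-u+\theta_2). \]
Divide $z$ by the $g$-invariant function $u^2-u+\theta_2$. This identifies $U$ equivariantly and birationally with the smooth quadric
\[ \Nm(z)=\Nm(u-\eta_1t)\quad\text{in }\PP^3,\qquad g(z:u:t)=(z:t-u:t). \]
The point $(1-2\eta_1:1:2)$ lies on the quadric and is fixed by $g$. Projection from it linearizes $g$.
\end{proof}

Propositions \ref{prop:notlin} and \ref{prop:local} together prove Theorem \ref{thm:global}. \qed

\end{document}
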